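\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,bm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\om}{\bm{\omega}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}


\begin{document}

\title[A short derivation of the higher order Boltzmann equation]
{A Short Derivation of the Higher Order Boltzmann Equation for Hard Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ampatzoglou, Pavlovi\'c and Warner proved that, for hard spheres with symmetric
collisions of every order up to $M+1$, solutions of the BBGKY hierarchy converge
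for short times to solutions of a higher order Boltzmann hierarchy. We give a short,
self-contained proof of their theorem. It needs no series expansion,
pseudo-trajectories, truncation parameters or estimates on the size of recollision
sets. We measure the asymptotic difference of the two solutions along sequences of
configurations with a collision-free past. One use of Duhamel's formula and Fatou's
lemma shows that this difference is at most a quarter of itself.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The kinetic equation of Maxwell \cite{Maxwell} and Boltzmann \cite{Boltzmann},
\[
\partial_t f+v\cdot\nabla_x f=Q_2(f,f),
\]
governs the phase space density $f(t,x,v)$ of a dilute gas in $\R^d$, $d\ge2$. Its
right side is quadratic because the particles are taken to collide in pairs. If
groups of up to $M+1$ particles may collide, one is led to
\begin{equation}\label{eq:boltz}
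\partial_t f+v\cdot\nabla_x f=\sum_{\ell=1}^M\frac1{\ell!}\,Q_{\ell+1}(f,\dots,f),
\end{equation}
where, in the notation of Section \ref{sec:dyn} and with $t,x$ suppressed,
\[
Q_{\ell+1}(f,\dots,f)(v_0)=\int_{\E_\ell\times\R^{\ell d}}
\Big(\prod_{a=0}^\ell f(v_a^*)-\prod_{a=0}^\ell f(v_a)\Big)\,
b^+(\om,\bm v)\,d\om\,dv_1\cdots dv_\ell .
\]

For $M=1$, Lanford \cite{Lanford} derived this equation from hard sphere dynamics for
short times; see also \cite{CIP,Spohn}. King \cite{King} treated short range
potentials, and quantitative proofs were given by Gallagher, Saint-Raymond and Texier
\cite{GST} and by Pulvirenti, Saffirio and Simonella \cite{PSS}. Deng, Hani and Ma
\cite{DHM} removed the restriction to short times for hard spheres.

Beyond binary collisions, Ampatzoglou and Pavlovi\'c derived a ternary equation
\cite{AP1} and a binary-ternary equation \cite{AP2}. A space homogeneous equation of
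higher order was obtained from a Kac model in \cite{CPW}. For general $M$, the
convergence of the BBGKY hierarchy to the hierarchy associated with \eqref{eq:boltz}
is the main theorem of Ampatzoglou, Pavlovi\'c and Warner \cite[Theorem 5.6]{APW}. The
present paper gives a simpler proof of that theorem. We take the model and the two
hierarchies from \cite{APW}, and use none of its lemmas.

\subsection{Higher order interactions}
Fix $d\ge2$ and $M\ge1$. By a \emph{tuple} we mean a set $I$ of particle labels with
$2\le|I|\le M+1$. Its symmetric distance is
\[
d_I(X)=\Big(\sum_{i,j\in I,\ i<j}|x_i-x_j|^2\Big)^{1/2},
\]
and it collides when $d_I(X)=\epsilon_{|I|}$. The interaction zones depend on the
number $N$ of particles through the scaling\footnote{This is the normalization of
\cite[Section 3.2]{APW}, under which the coefficients of the BBGKY hierarchy tend to
$1/\ell!$. Other positive limits change only the coefficients in \eqref{eq:boltz} and
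the constants below.}
\begin{equation}\label{eq:scaling}
N^\ell\epsilon_{\ell+1}^{\ell d-1}\longrightarrow1\quad\text{as }N\to\infty,
\qquad \ell=1,\dots,M.
\end{equation}
Thus $\epsilon_{\ell+1}\sim N^{-1/(d-1/\ell)}$. All zones tend to zero, and
\begin{equation}\label{eq:nest}
\epsilon_k/\epsilon_{\ell+1}\longrightarrow0\qquad\text{for }2\le k\le\ell\le M.
\end{equation}

\subsection{Challenges in the derivation}
The collision operator of order $\ell+1$ adjoins $\ell$ particles to a given one. The
two hierarchies can be compared only when the enlarged system has no collision in its
past. Two things have to be controlled.
\begin{enumerate}
\item The adjoined particles may collide with the old ones, or among themselves at a
lower order.
\item Iterating Duhamel's formula produces arbitrarily long chains of adjunctions of
different orders, along which the two sets of positions drift apart.
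\end{enumerate}
In \cite[Sections 6--10]{APW} the series is truncated in length, energy and time
spacing. The bad parameters are then measured by intersecting ellipsoids with caps,
cylinders, strips and annuli, and two families of pseudo-trajectories are compared.

\subsection{Roadmap of the proof and the main result in a nutshell}
We avoid the second problem by not iterating. Call a sequence of $s$-particle
configurations, indexed by $N$, \emph{good} if its velocities are fixed and pairwise
distinct and its past is free of collisions. Let its \emph{defect} be the limit
superior of the difference between the two solutions along it. The proof has three
steps.
\begin{enumerate}
\item Almost every adjunction turns a good sequence into a good sequence. Only null
sets are involved, so linear algebra and rotation invariance suffice.
\item By Fatou's lemma, the defect of a good sequence is at most the Duhamel integral
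of the defects of its adjunctions.
\item By the estimate that gives local well-posedness, the largest weighted defect
$\Gamma$ satisfies $\Gamma\le\Gamma/4$. Hence it vanishes.
\end{enumerate}

\textbf{Informal statement of the result.} If the BBGKY data approximate uniformly
continuous data for the Boltzmann hierarchy, then the solutions converge in $L^1$ of
the velocities, uniformly in time and in well separated positions. This holds up to a
time independent of $M$, and more generally as long as the solutions obey uniform
Gaussian bounds.

Several ingredients are borrowed. Discarding recollisions as a null set goes back to
Lanford \cite{Lanford}, who did so term by term in the series. The time dependent
weights follow Ukai \cite{Ukai} and \cite{GST}. For $M=1$, convergence on
configurations with a collision-free past, and its continuation under a priori
bounds, appear in \cite{King}, \cite[Appendix A]{vBLLS} and \cite{Denlinger}. Our good
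sequences are a qualitative version of the sets used by Denlinger \cite{Denlinger}.
The use of \eqref{eq:nest} to exclude collisions of lower order comes from
\cite{AP2,APW}. Taking a limit superior over all approximating points is modeled on
the half-relaxed limits of Barles and Perthame \cite{BP}. What appears to be new is
that, combined in this way, these ideas close after a single Duhamel step.

Like \cite[Theorem 5.6]{APW}, our theorem is a qualitative statement about mild
solutions of the two hierarchies. We do not revisit the passage from the Liouville
equation to the BBGKY hierarchy, nor the rate stated in \cite[Corollary 5.8]{APW}.

\subsection*{Organization of the paper}
Sections \ref{sec:dyn} and \ref{sec:hier} define the dynamics and the hierarchies.
Section \ref{sec:lwp} solves them for short times, and Section \ref{sec:main} states
the theorem. Its proof occupies Sections \ref{sec:geom}--\ref{sec:conv}. The appendix
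checks that our pointwise solutions represent the $L^\infty$ solutions of \cite{APW}.

\section{Finite dynamics}\label{sec:dyn}

\subsection{The collisional transformation}
Let $1\le\ell\le M$. With the convention $\omega_0=0$, the impact parameters range
over the ellipsoid
\[
\E_\ell=\Big\{\om=(\omega_1,\dots,\omega_\ell)\in\R^{\ell d}:
\sum_{0\le a<c\le\ell}|\omega_a-\omega_c|^2=1\Big\},
\]
with surface measure $d\om$. The defining quadratic form is at least $|\om|^2$. So
$\E_\ell$ is the image of the unit sphere under a linear map of norm at most $1$, and
$|\E_\ell|\le|\mathbb S^{\ell d-1}|$.

For $\om\in\E_\ell$ and $\bm v=(v_0,\dots,v_\ell)\in\R^{(\ell+1)d}$, put
$n_a=\sum_{c=0}^\ell(\omega_a-\omega_c)$. The cross-section and the collisional law
are
\begin{equation}\label{eq:law}
b(\om,\bm v)=\sum_{a<c}\langle\omega_a-\omega_c,v_a-v_c\rangle
=\sum_{a=0}^\ell\langle n_a,v_a\rangle,
\qquad v_a^*=v_a-\frac{2\,b(\om,\bm v)}{\ell+1}\,n_a .
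\end{equation}
Write $\bm n=(n_0,\dots,n_\ell)$. Since $n_a-n_c=(\ell+1)(\omega_a-\omega_c)$, we have
$|\bm n|^2=b(\om,\bm n)=\ell+1$. Hence $\bm v\mapsto\bm v^*$ is the orthogonal
reflection in $\bm n^\perp$. In particular it is a linear involution, and
\begin{equation}\label{eq:refl}
|\bm v^*|=|\bm v|,\qquad b(\om,\bm v^*)=-b(\om,\bm v),\qquad
|b(\om,\bm v)|\le\sqrt{\ell+1}\,|\bm v|.
\end{equation}
As $\sum_an_a=0$, it commutes with adding the same vector to all the $v_a$.

\subsection{Phase space and flow}
We write $Z=(X,V)\in\R^{ds}\times\R^{ds}$ and $E(V)=|V|^2/2$. The phase space of $s$
particles is
\[
\mathcal D_s^N=\{Z:\ d_I(X)\ge\epsilon_{|I|}
\text{ for every tuple }I\subset\{1,\dots,s\}\}.
\]
A point of $\mathcal D^N_s$ is \emph{interior} if all these inequalities are strict,
and is a \emph{collision} otherwise. A collision is \emph{simple} if equality holds
for exactly one tuple $I$. It is then \emph{precollisional}, \emph{grazing} or
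\emph{postcollisional} according as $\frac{d}{d\sigma}d_I^2(X+\sigma V)|_{\sigma=0}$
is negative, zero or positive.

To define the backward flow $\Psi^{-t}Z$, move the particles backward along straight
lines. At each simple postcollisional configuration, including the starting one,
apply \eqref{eq:law} to the colliding tuple $\{i_0,\dots,i_\ell\}$, with
$\omega_a=(x_{i_a}-x_{i_0})/\epsilon_{\ell+1}$. Let $\mathcal R_s^N$ be the set of
$(t,Z)\in[0,\infty)\times\mathcal D_s^N$ for which this motion meets finitely many
collisions during $[0,t]$, all simple and non-grazing. On this Borel set,
$\Psi^{-t}Z$ is a Borel function of $(t,Z)$, conserves $E$, and has the semigroup
property. The flow is in fact defined almost everywhere \cite[Section 2]{APW}, but the
proof will not need this.

\begin{definition}
The point $(t,X,V)$ is \emph{$N$-free} if $(X,V)$ is interior or simple
precollisional, and $(X-\sigma V,V)$ is interior for $0<\sigma\le t$.
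\end{definition}

An $N$-free point lies in $\mathcal R_s^N$ and satisfies
$\Psi^{-\sigma}(X,V)=(X-\sigma V,V)$ for $0\le\sigma\le t$.

\section{BBGKY and Boltzmann hierarchies}\label{sec:hier}

An \emph{adjunction} to $s$ particles is a parameter
\[
p=(\ell,i,\kappa,\om,v_{s+1},\dots,v_{s+\ell}),\qquad
1\le\ell\le M,\quad 1\le i\le s,\quad\kappa=\pm1,\quad\om\in\E_\ell,\quad
v_{s+a}\in\R^d.
\]
Given $(X,V)$, put $\bm v=(v_i,v_{s+1},\dots,v_{s+\ell})$. Let
$\bm u=(u_0,\dots,u_\ell)$ be $\bm v^*$ if $\kappa=1$ (gain) and $\bm v$ if
$\kappa=-1$ (loss). The enlarged configurations have positions and velocities
\begin{align*}
X^{p,N}&=(X,\ x_i+\kappa\epsilon_{\ell+1}\omega_1,\dots,
x_i+\kappa\epsilon_{\ell+1}\omega_\ell),\qquad X^{p,\infty}=(X,x_i,\dots,x_i),\\
V^p&=(v_1,\dots,v_{i-1},u_0,v_{i+1},\dots,v_s,u_1,\dots,u_\ell).
\end{align*}
We integrate in $p$ against
\[
d\nu_V(p)=\frac1{\ell!}\,b^+(\om,\bm v)\,d\om\,dv_{s+1}\cdots dv_{s+\ell},
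\qquad b^+=\max(b,0),
\]
where summation over $\ell$, $i$ and $\kappa$ is understood.

\subsection{The BBGKY hierarchy}
For a family $G=(g^{(s)})_{s\ge1}$, the collision operator is
\begin{equation}\label{eq:C}
(\mathcal C_NG)^{(s)}(X,V)=\int\kappa\,A_{N,s,\ell}\;
g^{(s+\ell)}(X^{p,N},V^p)\,d\nu_V(p),\qquad
A_{N,s,\ell}=\ell!\binom{N-s}{\ell}\epsilon_{\ell+1}^{\ell d-1},
\end{equation}
with $A_{N,s,\ell}=0$ if $s+\ell>N$. By \eqref{eq:scaling}, $A_{N,s,\ell}\to1$ for
fixed $s$ and $\ell$. After discarding finitely many $N$, we also have
$0\le A_{N,s,\ell}\le2$ for all $s$ and $\ell$. The Duhamel operator is
\begin{equation}\label{eq:L}
(\mathcal L_NG)^{(s)}(t,Z)=\int_0^t\big(\mathcal C_NG(\tau)\big)^{(s)}
\big(\Psi^{-(t-\tau)}Z\big)\,d\tau
\end{equation}
for $(t,Z)\in\mathcal R_s^N$, and is zero elsewhere.

\begin{definition}
Let $F_{N,0}=(f^{(s)}_{N,0})_{s\ge1}$ be Borel functions, supported in
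$\mathcal D^N_s$ and zero for $s>N$. A \emph{mild solution} on $[0,T]$ is a family
$F_N=(f_N^{(s)})_{s\ge1}$ of Borel functions on $[0,T]\times\R^{2ds}$ that vanish off
$\mathcal R_s^N$ and satisfy
\begin{equation}\label{eq:mild}
f_N^{(s)}(t,Z)=f_{N,0}^{(s)}(\Psi^{-t}Z)+(\mathcal L_NF_N)^{(s)}(t,Z)
\qquad\text{on }\mathcal R_s^N,
\end{equation}
with absolutely convergent integrals.
\end{definition}

\subsection{The Boltzmann hierarchy}
This is the case $N=\infty$ of the same definitions. Here $A_{\infty,s,\ell}=1$,
$\mathcal D_s^\infty=\R^{2ds}$, and $\Psi^{-t}(X,V)=(X-tV,V)$ is defined everywhere.
We write $F_0$ for the data and $F=(f^{(s)})_{s\ge1}$ for the solution. Inserting
$f^{(s)}=f^{\otimes s}$ gives back \eqref{eq:boltz}.

\begin{remark}
The operator $\mathcal C_\infty$ samples its argument on diagonals, so the Boltzmann
hierarchy has to be read pointwise. The BBGKY hierarchy can also be read in
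$L^\infty$, as in \cite[Remark 4.4]{APW}. Proposition \ref{prop:null} shows that this
gives the same solution.
\end{remark}

\section{Local well-posedness}\label{sec:lwp}

For $\beta>0$ and $\mu\in\R$, define
\[
\Lambda=2\sum_{\ell=1}^\infty\frac{\sqrt{\ell+1}}{\ell!}\,|\mathbb S^{\ell d-1}|\,
e^{\ell(\beta/2-\mu)}\Big(\frac{4\pi}\beta\Big)^{\ell d/2}
\Big(1+\frac{\ell d}\beta\Big),
\qquad T_*(\beta,\mu)=\frac\beta{8\Lambda}.
\]
The series converges because the areas of unit spheres are bounded. Note that $T_*$
does not depend on $M$. Given $h>0$, we use the weights
\begin{equation}\label{eq:w}
w_s(r,V)=\exp\big(-(\mu-\lambda r)s-(\beta-\lambda r)E(V)\big),\qquad
\lambda=\frac\beta{2h},\quad0\le r\le h.
\end{equation}
They increase with $r$. The next lemma is the only estimate in the paper.

\begin{lemma}\label{lem:weight}
If $0<h\le T_*(\beta,\mu)$, then for all $s$, $V$ and $r\in[0,h]$,
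\[
\int w_{s+\ell}(r,V^p)\,d\nu_V(p)\le\tfrac14\,\partial_rw_s(r,V).
\]
\end{lemma}

\begin{proof}
Let $E'=\frac12\sum_{a=1}^\ell|v_{s+a}|^2$. By \eqref{eq:refl}, $E(V^p)=E(V)+E'$.
Since $\lambda r\le\beta/2$,
\[
w_{s+\ell}(r,V^p)\le w_s(r,V)\,e^{\ell(\beta/2-\mu)}e^{-\beta E'/2}.
\]
By \eqref{eq:refl} and $|\bm v|\le1+|\bm v|^2/2$, we have
$b^+\le\sqrt{\ell+1}\,(1+|v_i|^2/2)(1+E')$. Moreover
\[
\int_{\R^{\ell d}}(1+E')e^{-\beta E'/2}\,dv_{s+1}\cdots dv_{s+\ell}
=\Big(\frac{4\pi}\beta\Big)^{\ell d/2}\Big(1+\frac{\ell d}\beta\Big).
\]
Integrating in $\om$ and summing over $i,\kappa,\ell$ bounds the left side by
$\Lambda(s+E(V))w_s(r,V)$. Finally, $\partial_rw_s=\lambda(s+E)w_s$ and
$\lambda\ge4\Lambda$.
\end{proof}

Fix $\beta_0>0$ and $\mu_0\in\R$, and measure initial data by
$\|G\|=\sup_{s,Z}e^{\mu_0s+\beta_0E(V)}|g^{(s)}(Z)|$. Take the weights \eqref{eq:w}
with $(\beta,\mu,h)=(\beta_0,\mu_0,T)$. Let $\bm X_N$ be the Banach space of Borel
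families on $[0,T]$ that vanish off $\mathcal R_s^N$ and satisfy
\[
\tn G=\sup_{s,t,Z}\frac{|g^{(s)}(t,Z)|}{w_s(t,V)}<\infty.
\]

\begin{theorem}\label{thm:lwp}
Let $0<T\le T_*(\beta_0,\mu_0)$, $N\le\infty$ and $\|F_{N,0}\|<\infty$. Then
$\mathcal L_N$ has norm at most $1/2$ on $\bm X_N$. There is a unique mild solution
$F_N\in\bm X_N$, and $\tn{F_N}\le2\|F_{N,0}\|$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:weight} and $A_{N,s,\ell}\le2$,
\[
|(\mathcal C_NG(\tau))^{(s)}(X,V)|\le\tfrac12\tn G\,\partial_\tau w_s(\tau,V).
\]
The right side depends on $(X,V)$ only through the energy, which the flow conserves.
Integration in $\tau$ gives $\tn{\mathcal L_NG}\le\frac12\tn G$. The data term in
\eqref{eq:mild} has norm at most $\|F_{N,0}\|$, so the contraction principle applies.
\end{proof}

\section{Statement of the main result}\label{sec:main}

\begin{definition}\label{def:approx}
The BBGKY data $(F_{N,0})_N$ \emph{approximate} $F_0$ if $\sup_N\|F_{N,0}\|<\infty$
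and, for every $s$,
\[
\sup_{\mathcal D_s^N}\big|f_{N,0}^{(s)}-f_0^{(s)}\big|\longrightarrow0
\qquad\text{as }N\to\infty.
\]
\end{definition}

For $\theta>0$ let $\Delta_s(\theta)=\{X\in\R^{ds}:|x_i-x_j|>\theta
\text{ for all }i\ne j\}$.

\begin{definition}
$F_N$ \emph{converges in observables} to $F$ on $[0,T]$ if, for all $s\ge1$,
$\theta>0$ and $\phi\in C_c(\R^{ds})$, the integral
$\int\phi(V)\,(f_N^{(s)}-f^{(s)})(t,X,V)\,dV$ tends to zero uniformly in
$(t,X)\in[0,T]\times\Delta_s(\theta)$.
\end{definition}

\begin{theorem}\label{thm:main}
Assume the scaling \eqref{eq:scaling}. Let $\|F_0\|<\infty$, let each $f_0^{(s)}$ be
uniformly continuous, and let $(F_{N,0})_N$ approximate $F_0$. Let $F_N$ and $F$ be
mild solutions on $[0,T]$ with these data. Suppose that either
\begin{enumerate}
\item[(a)] $T\le T_*(\beta_0,\mu_0)$ and they are the solutions of Theorem
\ref{thm:lwp}; or
\item[(b)] $T>0$ is arbitrary, and there are $B,\beta>0$ and $\mu\in\R$ such that, for
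all $N,s,t,X,V$,
\begin{equation}\label{eq:bound}
|f_N^{(s)}(t,X,V)|,\ |f^{(s)}(t,X,V)|\le B\,e^{-\mu s-\beta E(V)}.
\end{equation}
\end{enumerate}
Then for every $s\ge1$ and $\theta>0$,
\begin{equation}\label{eq:concl}
\sup_{t\in[0,T]}\ \sup_{X\in\Delta_s(\theta)}\int_{\R^{ds}}
\big|f_N^{(s)}-f^{(s)}\big|(t,X,V)\,dV\longrightarrow0\qquad\text{as }N\to\infty.
\end{equation}
In particular, $F_N$ converges in observables to $F$.
\end{theorem}

By Theorem \ref{thm:lwp}, (a) implies (b) with $\beta=\beta_0/2$ and
$\mu=\mu_0-\beta_0/2$. So we assume (b) in the proof.

\begin{remark}
Theorem \ref{thm:main} contains \cite[Theorem 5.6]{APW}. There the moduli of
continuity of the $f_0^{(s)}$ are assumed to grow at most geometrically in $s$, which
we do not need. The time there also depends only on $d,\beta_0,\mu_0$. It involves an
unspecified constant, and is chosen so that the Duhamel operators have norm at most
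$1/2$ for the weights \eqref{eq:w} with $h=T$. The solution bound in Theorem
\ref{thm:lwp} and Proposition \ref{prop:null} use nothing else about $T$, so any such
time falls under (b).
\end{remark}

\section{A geometric lemma}\label{sec:geom}

\begin{lemma}\label{lem:generic}
Fix $\ell$, a velocity $v_0\in\R^d$ and an affine line $L\subset\R^d$. For almost
every $(\om,v_1,\dots,v_\ell)\in\E_\ell\times\R^{\ell d}$ the following hold.
\begin{enumerate}
\item[(i)] For $0\le a<c\le\ell$ we have $\omega_a\ne\omega_c$, and neither $v_a-v_c$
nor $v_a^*-v_c^*$ lies in $\R(\omega_a-\omega_c)$.
\item[(ii)] None of $v_1,\dots,v_\ell,v_0^*,v_1^*,\dots,v_\ell^*$ lies on $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
A proper linear subspace meets $\E_\ell$ in a null set. So for almost every $\om$ the
$\omega_a$ are distinct and $n_0=-\sum_a\omega_a\ne0$. We use the variables
$W_a=v_a-v_0$ and $W=(W_1,\dots,W_\ell)$.

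(i) Fix such an $\om$. The difference $v_a-v_c$ is a surjective linear function of
$W$. So is $v_a^*-v_c^*$, because $W\mapsto(v_a^*-v_0^*)_{a=1}^\ell$ is a linear
involution. Since $d\ge2$, the preimage of a line under either function is null.

(ii) The claim is clear for $v_1,\dots,v_\ell$. For fixed $\om$ as above, $b$ is a
linear function of $W$, and hence so is
\[
z_a=v_a^*-v_0=W_a-\frac{2b}{\ell+1}\,n_a .
\]
This function is not identically zero. For $a\ge1$, the first term has rank $d\ge2$
and the second has rank at most one. For $a=0$, we have $W_0=0$, $n_0\ne0$, and $b=1$
at $W=\om$. Thus $z_a\ne0$ almost everywhere.

Apply a rotation $O\in SO(d)$ to all the $\omega_c$ and $W_c$ at once. This preserves
$d\om\,dW$ and turns $z_a$ into $Oz_a$. Hence the measure of $\{z_a\in L-v_0\}$ equals
that of $\{Oz_a\in L-v_0\}$ for every $O$. Now average over $O$. If $z_a\ne0$, then
$Oz_a$ is uniformly distributed on a sphere, which meets $L-v_0$ in at most two
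points. By Tonelli's theorem the measure is zero.
\end{proof}

\section{Good sequences and stability}\label{sec:stab}

\begin{definition}
A \emph{good sequence} $\z$ of $s$ particles consists of a vector $V\in\R^{ds}$ and
points $(t_N,X_N,\bar X_N)\in[0,T]\times\R^{ds}\times\R^{ds}$, indexed by an infinite
set of integers $N$, such that
\begin{enumerate}
\item[(G1)] the velocities $v_1,\dots,v_s$ are pairwise distinct;
\item[(G2)] $(t_N,X_N,V)$ is $N$-free for all large $N$;
\item[(G3)] $X_N-\bar X_N\to0$, the times $t_N$ have a limit $t$, and each difference
$x_{N,i}-x_{N,j}$ has a limit $\xi_{ij}\in\R^d\cup\{\infty\}$.
\end{enumerate}
We call $t$ the \emph{limit time} of $\z$.
\end{definition}

The limits $\xi_{ij}$ may be zero, as they are just after an adjunction. Allowing the
value $\infty$ will give uniformity on unbounded sets of positions. Put $L(\xi)=\R\xi$
for $\xi\in\R^d\setminus\{0\}$, and $L(\infty)=\{0\}$. Then
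\begin{equation}\label{eq:miss}
\xi_N\to\xi\ne0\ \text{ and }\ u\notin L(\xi)\qquad\Longrightarrow\qquad
\liminf_{N\to\infty}\ \min_{0\le\sigma\le T}|\xi_N-\sigma u|>0.
\end{equation}
Indeed, for finite $\xi$ the vectors $\xi$ and $u$ are linearly independent, and for
$\xi=\infty$ the term $\sigma u$ is bounded.

Given $\z$ and $\tau\in[0,T]$, put $Y_N=X_N-(t_N-\tau)V$ and
$\bar Y_N=\bar X_N-(t_N-\tau)V$. For an adjunction $p$, let $\z^{\tau,p}$ be the
sequence of $s+\ell$ particles with velocities $V^p$ and points
$(\tau,Y_N^{p,N},\bar Y_N^{p,\infty})$.

\begin{proposition}\label{prop:stab}
Let $\z$ be a good sequence with limit time $t$. For all but finitely many
$\tau\in(0,t)$, the sequence $\z^{\tau,p}$ is good for $\nu_V$-almost every $p$.
\end{proposition}

\begin{proof}
The relative positions in $Y_N$ converge to $\eta_{ij}=\xi_{ij}-(t-\tau)(v_i-v_j)$,
read as $\infty$ if $\xi_{ij}=\infty$. By (G1), each $\eta_{ij}$ with $i\ne j$
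vanishes for at most one $\tau$. Fix $\tau\in(0,t)$ for which none vanishes. Since the
interaction zones tend to zero, $\z^{\tau,p}$ satisfies (G3) for every $p$.

Fix $\ell,i,\kappa$ and let $K=\{i,s+1,\dots,s+\ell\}$. We number its members by
$a=0,\dots,\ell$, so that member $a$ has position
$y_{N,i}+\kappa\epsilon_{\ell+1}\omega_a$ and velocity $u_a$. Call all members of $K$
\emph{fresh}, except for $i$ when $\kappa=-1$. Particles that are not fresh keep their
old positions and velocities. Apply Lemma \ref{lem:generic} to finitely many lines.
For $\nu_V$-almost every $p$ we obtain $b=b(\om,\bm v)>0$ and
\begin{align}
&u_a-v_j\notin L(\eta_{ij})&&\text{for every fresh $a$ and every }j\notin K,
\label{eq:out}\\
&\omega_a\ne\omega_c,\quad u_a-u_c\notin\R(\omega_a-\omega_c)&&\text{for }a\ne c.
\label{eq:in}
\end{align}
Together with (G1) for $\z$, these give (G1) for $\z^{\tau,p}$.

It remains to prove (G2). For a tuple $I$ and $\sigma\in[0,\tau]$, write
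$d_I(\sigma)=d_I(Y_N^{p,N}-\sigma V^p)$. This is at least the distance between any two
members of $I$. In the four cases below $N$ is large, independently of $\sigma$.

\emph{Case 1: $I$ has no fresh particle.} Its members follow their old trajectories,
at backward time $t_N-\tau+\sigma\in(0,t_N]$. So $d_I(\sigma)>\epsilon_{|I|}$ by (G2)
for $\z$.

\emph{Case 2: $I$ contains a fresh particle and some $j\notin K$.} The relative
position of these two at $\sigma=0$ tends to $\eta_{ij}\ne0$. By \eqref{eq:out} and
\eqref{eq:miss}, their distance is bounded below uniformly in $N$ and $\sigma$. So
$d_I(\sigma)>\epsilon_{|I|}$.

\emph{Case 3: $I\subsetneq K$.} For two members $a\ne c$ of $I$,
\[
d_I(\sigma)\ge|\kappa\epsilon_{\ell+1}(\omega_a-\omega_c)-\sigma(u_a-u_c)|
\ge\epsilon_{\ell+1}\operatorname{dist}\big(\omega_a-\omega_c,\ \R(u_a-u_c)\big).
\]
The last distance does not depend on $N$, and is positive by \eqref{eq:in}. As
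$|I|\le\ell$, \eqref{eq:nest} gives $d_I(\sigma)>\epsilon_{|I|}$.

\emph{Case 4: $I=K$.} By \eqref{eq:refl}, $\kappa\,b(\om,\bm u)=-b$ for both signs.
Therefore
\[
d_K(\sigma)^2=\epsilon_{\ell+1}^2+2\epsilon_{\ell+1}b\,\sigma
+\sigma^2\sum_{a<c}|u_a-u_c|^2 .
\]

These cases cover all tuples. Since $b>0$, the configuration is simple precollisional
at $\sigma=0$ and interior for $0<\sigma\le\tau$. This is (G2).
\end{proof}

\section{Convergence proof}\label{sec:conv}

Assume the hypotheses of Theorem \ref{thm:main}(b). From now on $w_s$ denotes the
weight \eqref{eq:w} with the $\beta,\mu$ of \eqref{eq:bound} and $h=T_*(\beta,\mu)$.
For any sequence $\z$, good or not, define the \emph{defect}
\[
e(\z)=\limsup_{N\to\infty}\big|f_N^{(s)}(t_N,X_N,V)-f^{(s)}(t_N,\bar X_N,V)\big|.
\]
By \eqref{eq:bound}, $e(\z)\le2Bw_s(0,V)$.

\subsection{The defect vanishes}

\begin{lemma}\label{lem:fatou}
If $\z$ is a good sequence with limit time $t$, then
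\[
e(\z)\le\int_0^t\!\!\int e(\z^{\tau,p})\,d\nu_V(p)\,d\tau .
\]
\end{lemma}

\begin{proof}
By (G2), for large $N$ the flow in \eqref{eq:mild} is the free flow for both
hierarchies. Subtracting the two equations gives
\begin{align*}
&f_N^{(s)}(t_N,X_N,V)-f^{(s)}(t_N,\bar X_N,V)
=f_{N,0}^{(s)}(X_N-t_NV,V)-f_0^{(s)}(\bar X_N-t_NV,V)\\
&\qquad+\int_0^{t_N}\!\!\int\kappa\Big[A_{N,s,\ell}\,
f_N^{(s+\ell)}(\tau,Y_N^{p,N},V^p)-f^{(s+\ell)}(\tau,\bar Y_N^{p,\infty},V^p)\Big]
\,d\nu_V(p)\,d\tau .
\end{align*}
The point $(X_N-t_NV,V)$ lies in $\mathcal D_s^N$. So the difference of the data tends
to zero, by Definition \ref{def:approx}, (G3) and uniform continuity.

Neither $\nu_V$ nor $V^p$ depends on $N$. The bracket is a Borel function of
$(\tau,p)$ bounded in modulus by $3Bw_{s+\ell}(0,V^p)$, which is integrable by Lemma
\ref{lem:weight}. Since $A_{N,s,\ell}\to1$, the limit superior of its modulus is
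$e(\z^{\tau,p})$. As $t_N\to t$, Fatou's lemma for the limit superior completes the
proof.
\end{proof}

\begin{proposition}\label{prop:zero}
Every good sequence has defect zero.
\end{proposition}

\begin{proof}
Let $t_0\in[0,T]$, and suppose the claim holds for all limit times smaller than $t_0$.
This is vacuous for $t_0=0$. Put
\[
\Gamma=\sup_{\z}\frac{e(\z)}{w_s(t-t_0,V)},
\]
where $\z$ ranges over the good sequences, of any number $s$ of particles, with limit
time $t\in[t_0,t_0+h]$. The weights increase in time, so $\Gamma\le2B$.

Take such a $\z$. By Proposition \ref{prop:stab}, for almost every $(\tau,p)$ with
$\tau<t$, the sequence $\z^{\tau,p}$ is good, with limit time $\tau$. Its defect is
then zero if $\tau<t_0$, and at most $\Gamma w_{s+\ell}(\tau-t_0,V^p)$ otherwise.
Lemmas \ref{lem:fatou} and \ref{lem:weight} give
\[
e(\z)\le\Gamma\int_{t_0}^t\!\int w_{s+\ell}(\tau-t_0,V^p)\,d\nu_V(p)\,d\tau
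\le\frac\Gamma4\,w_s(t-t_0,V).
\]
Hence $\Gamma\le\Gamma/4$, and so $\Gamma=0$. Taking $t_0=0,h,2h,\dots$ covers
$[0,T]$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Suppose that \eqref{eq:concl} fails. Then there are $\delta>0$ and, for infinitely
many $N$, points $t_N\in[0,T]$ and $X_N\in\Delta_s(\theta)$ such that
\begin{equation}\label{eq:contra}
\int_{\R^{ds}}\big|f_N^{(s)}-f^{(s)}\big|(t_N,X_N,V)\,dV\ge\delta .
\end{equation}
Pass to a subsequence along which $t_N$ converges and each $x_{N,i}-x_{N,j}$ has a
limit $\xi_{ij}\in\R^d\cup\{\infty\}$. For $i\ne j$ these limits are nonzero, because
$X_N\in\Delta_s(\theta)$.

Almost every $V$ satisfies $v_i-v_j\notin L(\xi_{ij})$ for all $i\ne j$. For such a
$V$ the velocities are distinct, and by \eqref{eq:miss} the point $(t_N,X_N,V)$ is
$N$-free for large $N$. So $V$ and $(t_N,X_N,X_N)$ form a good sequence. By
Proposition \ref{prop:zero}, the integrand in \eqref{eq:contra} tends to zero for
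almost every $V$. It is bounded by $2Be^{-\mu s-\beta E(V)}$, so dominated convergence
contradicts \eqref{eq:contra}. \qed

\appendix
\section{Auxiliary results on null sets}

In \cite{APW} the BBGKY data are elements of $L^\infty$, and Definition
\ref{def:approx} is stated with essential suprema. Choose Borel representatives. On
the null subset of $\mathcal D_s^N$ where one of the two essential bounds fails,
replace $f_{N,0}^{(s)}$ by $f_0^{(s)}$. Then Definition \ref{def:approx} holds as we
stated it.

Fix $N<\infty$. Call $H\in\bm X_N$ \emph{negligible} if it vanishes along almost every
trajectory. That is, there are null sets $\mathcal N_s\subset\R^{2ds}$ such that
$H^{(s)}(t,Z)=0$ whenever $(t,Z)\in\mathcal R^N_s$ and $\Psi^{-t}Z\notin\mathcal N_s$.
Following the revised Chapter 5 of \cite{GST}, the BBGKY hierarchy is read in
\cite[Remark 4.4]{APW} after composition with the flow, so that \eqref{eq:mild} is
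required only along almost every trajectory. A solution in that sense is thus
represented by some $G\in\bm X_N$ that satisfies \eqref{eq:mild} up to a negligible
error. Changing the data on null sets also causes only a negligible error. By the next
proposition, \eqref{eq:concl} holds for such solutions, with the essential supremum
in $X$.

\begin{proposition}\label{prop:null}
In the setting of Theorem \ref{thm:lwp}, let $G\in\bm X_N$ satisfy \eqref{eq:mild} up
to a negligible error. Then $g^{(s)}(t,\cdot)=f_N^{(s)}(t,\cdot)$ almost everywhere,
for all $s$ and $t$.
\end{proposition}

\begin{proof}
Let $\Sigma_I$ be the hypersurface $\{d_I=\epsilon_{|I|}\}$ in $\R^{2ds}$. Along a
straight line, $d_I^2-\epsilon_{|I|}^2$ is a quadratic polynomial in time, and a
non-grazing collision occurs at a simple root. That root is a smooth function of the
starting point. So, once the finite list of colliding tuples is prescribed, each of
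the following is the restriction of a smooth map defined on an open set:
\begin{itemize}
\item the map $(t,Z)\mapsto(t,\Psi^{-t}Z)$;
\item for fixed $t$, the map that recovers $Z$ from $\Psi^{-t}Z$;
\item for precollisional $Z\in\Sigma_I$, the map that recovers
$(t,Z)\in\R\times\Sigma_I$ from $\Psi^{-t}Z$.
\end{itemize}
There are countably many lists, and smooth maps between manifolds of equal dimension
send null sets to null sets. Hence, if $\mathcal B\subset\mathcal R_s^N$ and
$\mathcal N\subset\R^{2ds}$ are null, then
\begin{enumerate}
\item[(a)] $\{(t,\Psi^{-t}Z):(t,Z)\in\mathcal B\}$ is null;
\item[(b)] for each $t$, the set $\{Z:\Psi^{-t}Z\in\mathcal N\}$ is null;
\item[(c)] $\{(t,Z):Z\in\Sigma_I\text{ precollisional},\ \Psi^{-t}Z\in\mathcal N\}$ is
null in $\R\times\Sigma_I$.
\end{enumerate}

We claim that $\mathcal L_NH$ is negligible whenever $H$ is. For fixed
$\ell,i,\kappa$, the map $(X,V,\om,v_{s+1},\dots,v_{s+\ell})\mapsto(X^{p,N},V^p)$ is a
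diffeomorphism onto $\Sigma_K\subset\R^{2d(s+\ell)}$, where
$K=\{i,s+1,\dots,s+\ell\}$. If $b>0$ and the image is a simple collision, then it is
precollisional, as in Case 4 of Proposition \ref{prop:stab}. At the other images with
$b>0$, the function $H^{(s+\ell)}$ vanishes by definition of $\bm X_N$. By (c) and
Fubini's theorem, $(\mathcal C_NH(\tau))^{(s)}(Z')=0$ for all
$(\tau,Z')\in\mathcal R^N_s$ outside a null set $\mathcal B$.

By (a) and Fubini's theorem, there is a null set $\mathcal N_s'$ with the following
property. If $Z_0\notin\mathcal N_s'$, then for almost every $\tau$ there is no
$(\tau,Z')\in\mathcal B$ with $\Psi^{-\tau}Z'=Z_0$. Now let
$\Psi^{-t}Z=Z_0\notin\mathcal N_s'$. The point $Z'=\Psi^{-(t-\tau)}Z$ satisfies
$\Psi^{-\tau}Z'=Z_0$, so the integrand in \eqref{eq:L} vanishes for almost every
$\tau$. This proves the claim.

Finally, let $H$ be the error in the equation for $G$. Then
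$G-F_N=\mathcal L_N(G-F_N)+H$. Since $\mathcal L_N$ is a contraction,
$G-F_N=\sum_{k\ge0}\mathcal L_N^kH$, which is negligible by the claim. Now apply (b).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AP1} I. Ampatzoglou and N. Pavlovi\'c, \emph{Rigorous derivation of a ternary
Boltzmann equation for a classical system of particles}, Comm. Math. Phys. 387 (2021);
arXiv:1903.04279.

\bibitem{AP2} I. Ampatzoglou and N. Pavlovi\'c, \emph{Rigorous derivation of a
binary-ternary Boltzmann equation for a non ideal gas of hard spheres}, Forum Math.
Sigma 13 (2025); arXiv:2007.00446.

\bibitem{APW} I. Ampatzoglou, N. Pavlovi\'c and W. Warner, \emph{Derivation of the
higher order Boltzmann equation for hard spheres}, arXiv:2409.05669 (2024).

\bibitem{BP} G. Barles and B. Perthame, \emph{Discontinuous solutions of deterministic
optimal stopping time problems}, RAIRO Mod\'el. Math. Anal. Num\'er. 21 (1987).

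\bibitem{vBLLS} H. van Beijeren, O. E. Lanford III, J. L. Lebowitz and H. Spohn,
\emph{Equilibrium time correlation functions in the low-density limit}, J. Stat. Phys.
22 (1980).

\bibitem{Boltzmann} L. Boltzmann, \emph{Weitere Studien \"uber das
W\"armegleichgewicht unter Gasmolek\"ulen}, Sitzungsber. Akad. Wiss. Wien 66 (1872).

\bibitem{CPW} E. C\'ardenas, N. Pavlovi\'c and W. Warner, \emph{Derivation of a
Boltzmann equation with higher-order collisions from a generalized Kac model},
arXiv:2211.02758.

\bibitem{CIP} C. Cercignani, R. Illner and M. Pulvirenti, \emph{The Mathematical
Theory of Dilute Gases}, Springer, 1994.

\bibitem{DHM} Y. Deng, Z. Hani and X. Ma, \emph{Long time derivation of the Boltzmann
equation from hard sphere dynamics}, arXiv:2408.07818.

\bibitem{Denlinger} R. Denlinger, \emph{The propagation of chaos for a rarefied gas of
hard spheres in the whole space}, Arch. Ration. Mech. Anal. 229 (2018);
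arXiv:1605.00589.

\bibitem{GST} I. Gallagher, L. Saint-Raymond and B. Texier, \emph{From Newton to
Boltzmann: Hard Spheres and Short-range Potentials}, European Mathematical Society,
2013, with the erratum to Chapter 5.

\bibitem{King} F. King, \emph{BBGKY hierarchy for positive potentials}, Ph.D. thesis,
University of California, Berkeley, 1975.

\bibitem{Lanford} O. E. Lanford III, \emph{Time evolution of large classical systems},
in Dynamical Systems, Theory and Applications, Lecture Notes in Physics 38, Springer,
1975.

\bibitem{Maxwell} J. C. Maxwell, \emph{On the dynamical theory of gases}, Philos.
Trans. Roy. Soc. London 157 (1867).

\bibitem{PSS} M. Pulvirenti, C. Saffirio and S. Simonella, \emph{On the validity of
the Boltzmann equation for short range potentials}, Rev. Math. Phys. 26 (2014);
arXiv:1301.2514.

\bibitem{Spohn} H. Spohn, \emph{Large Scale Dynamics of Interacting Particles},
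Springer, 1991.

\bibitem{Ukai} S. Ukai, \emph{The Boltzmann--Grad limit and Cauchy--Kovalevskaya
theorem}, Japan J. Indust. Appl. Math. 18 (2001).

\end{thebibliography}

\end{document}
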